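# A barrier proof of global boundedness for chemotaxis with porous medium diffusion, consumption and logistic source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassan, Shen and Zhang proved that the chemotaxis–consumption system with porous medium diffusion and logistic source on $\mathbb R^N$ has global bounded weak solutions for all $m>1$ and all bounded data with Lipschitz initial signal. We give a short proof. The solution $H$ of a first-order ODE turns the signal $v$ into a supersolution $H(v)$ of the density equation, and the bound follows from the linear weak maximum principle. No maximal regularity, $L^p$ bootstrap or Moser iteration is needed. The sup bounds are explicit and independent of the dimension.

## 1. Introduction

### 1.1 The theorem

Let $N\ge1$, $m>1$, $b>0$, $a,\chi\in\mathbb R$ and $\varepsilon\in[0,1)$. Put
$$\Phi(s)=(s+\varepsilon)^m,\qquad D(s)=\Phi'(s)=m(s+\varepsilon)^{m-1}.$$
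We consider
$$
\begin{cases}
u_t=\nabla\cdot\big(D(u)\nabla u-\chi u\nabla v\big)+u(a-bu),\\
v_t=\Delta v-uv,
\end{cases}
\qquad x\in\mathbb R^N,\ t>0, \tag{1}
$$
with data $0\le u_0\in L^\infty(\mathbb R^N)$ and $0\le v_0\in W^{1,\infty}(\mathbb R^N)$. Write $L=\|v_0\|_\infty$ and $G=\|\nabla v_0\|_\infty$.

Let $Q_T=(0,T)\times\mathbb R^N$. A function on $Q_T$ is in $L^2_{\rm loc}$ if it is in $L^2((0,T)\times B_R)$ for all $R$. An equation $z_t=\nabla\cdot F+g$ with $z(0)=z_0$ always means
$$\iint_{Q_T}(z\psi_t-F\cdot\nabla\psi+g\psi)+\int z_0\psi(0,\cdot)=0\qquad\text{for all }\psi\in C^1_c([0,T)\times\mathbb R^N).$$
As in [1], a *weak solution* of (1) is a nonnegative pair that satisfies both equations in this sense, with $v\in L^\infty(0,T;H^1_{\rm loc})$ and with $u$, $u\nabla v$ and $D(u)\nabla u=\nabla\Phi(u)$ in $L^2_{\rm loc}$. It is *global* if this holds for every $T$.

For $k\ge1$ let
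$$\eta_k=\frac{|\chi|}{mk^{m-1}-1}.$$
Fix $k_0\ge\max\{1,\|u_0\|_\infty\}$ such that
$$\eta_kL\le\tfrac12,\qquad |a|+8k\eta_kL+\eta_k^2\big(G+L\sqrt{8k}\big)^2\le bk\qquad\text{for all }k\ge k_0. \tag{2}$$
This is possible because $m>1$ gives $\eta_k\to0$, so the left side of the second inequality is $o(k)$. The number $k_0$ does not depend on $\varepsilon$, $T$ or $N$.

**Theorem 1.**

**(a)** *For every $\varepsilon\in[0,1)$, system (1) has a global weak solution such that*
$$0\le u\le4k_0,\qquad 0\le v\le L,\qquad|\nabla v|\le G+2L\sqrt{k_0}, \tag{3}$$
*and, for all $p\ge m$ and $T>0$,*
$$\sup_{x_0\in\mathbb R^N}\int_0^T\!\!\int_{B_1(x_0)}\big|\nabla(u+\varepsilon)^{\frac{p+m}2}\big|^2\le C(1+T). \tag{4}$$
*Here $C$ depends only on $m,|\chi|,a,b,N,p,\|u_0\|_\infty$ and $\|v_0\|_{W^{1,\infty}}$.*

**(b)** *If $\varepsilon\in(0,1)$, every bounded weak solution on $Q_T$ satisfies (3) and (4) there.*

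Part (a) with $\varepsilon=0$ is the main existence theorem of [1], Theorem 1.3 there. Part (b) is the a priori estimate [1, Theorem 1.1], without the assumption that the solution is classical. Indeed, (3) contains all the local $L^{p+1}$ bounds of [1], and (4) gives the gradient bound with weight $e^{-T/2}$ because $e^{-T}(1+T)\le1$. As in the proof in [1], the $W^{1,\infty}$ bound on $v$ refers to $v$ and its spatial gradient.

Section 5 contains two complements, neither of which is needed for Theorem 1.

- We recover the remaining result of [1], the existence and uniqueness of classical solutions for $\varepsilon>0$.
- The statement of [1, Theorem 1.1] names no condition at spatial infinity, but its proof uses that $v$ is bounded and that the uniformly local $L^p$ norms of $u$ are finite. We show that such solutions are bounded, so (b) covers them. An example shows that some condition at infinity is necessary.

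### 1.2 Previous work

On bounded domains, Jin [3] obtained global bounded weak solutions for $\varepsilon=0$, $N=3$ and all $m>1$. Song and Zheng [4] treated nondegenerate diffusion in all dimensions. For the different problem with $m=1$ and no logistic term, Shi, Wang and Yang [5] recently proved global classical solvability on bounded domains by an $\varepsilon$-regularity argument.

On $\mathbb R^N$ with non-integrable data, the theorem is due to Hassan, Shen and Zhang [1], and theirs is the only proof I know. It has five steps:

1. Estimate $\nabla v$ by localized maximal regularity and the Gagliardo–Nirenberg inequality.
2. Prove uniformly local $L^p$ bounds for $u$. For $m>2$ this needs a weighted Sobolev inequality and a continuity argument.
3. Deduce that $\nabla v$ is bounded.
4. Apply Moser iteration.
5. Construct classical solutions for $\varepsilon>0$ by contraction, regularity theory and continuation, and let $\varepsilon\to0$.

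Hassan [2] uses the same localization, continuity argument and iteration for the model with signal production.

### 1.3 What is new

We replace steps 1–4 by one observation. If $H$ solves
$$\big(D(H)-1\big)H'=\chi H,$$
then $U=H(v)$ satisfies
$$D(U)\nabla U-\chi U\nabla v=\nabla U.$$
So on $U$ the diffusion and taxis terms add up to $\Delta U$. By the equation for $v$, the expression $U_t-\Delta U$ contains no second derivatives of $v$. If $U$ has size $k$ and $u=O(k)$, this expression is $o(k^2)$, while the logistic damping has size $k^2$. Hence $U$ is a supersolution.

The argument is the same for all $m>1$, all $N$ and both signs of $\chi$. It works directly for weak solutions, so step 5 reduces to a fixed point of two linear problems and a passage to the limit, with no regularity theory. The explicit, dimension-free bounds (3) are a by-product.

The curves $u=H(v)$ are tangent to an eigenvector field of the diffusion matrix. Such curves are classical in the theory of invariant regions of Chueh, Conley and Smoller [6]. Le and Nguyen [7] use related functions of $(u,v)$ for triangular cross-diffusion systems. Here the region $\{u\le H(v)\}$ need not be convex, and Lemma 3 controls the resulting error. Pointwise comparison arguments with other auxiliary functions appear in [8, 9] for linear diffusion and signal production.

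## 2. Linear preliminaries

Besides the theorems of Rellich and Schauder (fixed point), the proof of Theorem 1 uses two textbook facts.

**Testing.** Let $z_t=\nabla\cdot F+g$ with $z,\nabla z,F,g\in L^2_{\rm loc}$. Then $z\in C([0,T];L^2_{\rm loc}(\mathbb R^N))$. If $j'$ is Lipschitz and $\omega(x)$ is Lipschitz with compact support, then
$$\frac d{dt}\int j(z)\,\omega=\int-F\cdot\nabla\big(j'(z)\omega\big)+g\,j'(z)\,\omega$$
in the integrated sense. This follows by mollification. We call it *testing with $j'(z)\omega$*.

**Lions' theorem** [10, Chapter 3]. Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a separable Hilbert triple. Let $\mathfrak a(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $\mathcal V$, measurable in $t$, with $\mathfrak a(t;z,z)\ge\lambda\|z\|_{\mathcal V}^2-C\|z\|_{\mathcal H}^2$ for some $\lambda>0$. For $z_0\in\mathcal H$, the problem
$$\langle z_t,\phi\rangle+\mathfrak a(t;z,\phi)=0\quad(\phi\in\mathcal V),\qquad z(0)=z_0,$$
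has a solution in $L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')$. Its norm is bounded in terms of these constants, $T$ and $\|z_0\|_{\mathcal H}$.

Fix $T<\infty$. Let $\rho(x)=e^{-|x|}$ and $X=L^2(Q_T,\rho\,dx\,dt)$. Bounded functions belong to $X$. Solutions of linear equations are always taken in the class $z\in X$, $\nabla z\in L^2_{\rm loc}$.

**Lemma 2.** *Let the functions $A,q$ and the vector field $V$ be bounded and measurable on $Q_T$, with $A\ge\lambda>0$. Let $r\in L^2_{\rm loc}$ and $z_0\in L^\infty$. Consider*
$$z_t=\nabla\cdot(A\nabla z+Vz)+qz-r,\qquad z(0)=z_0. \tag{5}$$

*(i) If $r\ge0$ and $z_0\le0$, then every solution satisfies $z\le0$. In particular, solutions of (5) are unique.*

*(ii) If $r=0$, a solution exists. The quantity $\|z\|_X+\|\nabla z\|_X$ is bounded in terms of $N,T,\lambda$ and the sup norms of $A,V,q,z_0$.*

*Proof.* (i) For $\delta>0$ let $\zeta=(\sqrt\rho-\delta)_+$, so that $\zeta^2+|\nabla\zeta|^2\le2\rho$. Test with $z_+\zeta^2$ and absorb the terms containing $\nabla z_+$ by Young's inequality. This gives
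$$\int z_+^2(t)\,\zeta^2\le C\int_0^t\!\!\int z_+^2\big(\zeta^2+|\nabla\zeta|^2\big)\le2C\int_0^t\!\!\int z_+^2\rho .$$
Let $\delta\to0$ and apply Gronwall's lemma.

(ii) Apply Lions' theorem with $\mathcal H=L^2(\rho\,dx)$, $\mathcal V=H^1(\rho\,dx)$ and
$$\mathfrak a(t;z,\phi)=\int(A\nabla z+Vz)\cdot\nabla(\phi\rho)-qz\phi\rho .$$
Its hypotheses follow from $|\nabla\rho|\le\rho$ and Young's inequality. Taking $\phi=\psi/\rho$ gives (5). ∎

**Lemma 3.** *Let $M>0$ and let $c$ be measurable with $0\le c\le M$. The solution of $v_t=\Delta v-cv$, $v(0)=v_0$, satisfies*
$$0\le v\le L,\qquad|\nabla v|\le G+L\sqrt M .$$

*Proof.* The first bound is Lemma 2(i) applied to $-v$ and to $v-L$. Now write the equation as $v_t=\Delta v-Mv+(M-c)v$. By uniqueness, $v$ is given by Duhamel's formula
$$v(t)=e^{-Mt}e^{t\Delta}v_0+\int_0^te^{-Ms}e^{s\Delta}\big[(M-c)v\big](t-s)\,ds .$$
Each directional derivative of the heat kernel at time $s$ has $L^1$ norm $(\pi s)^{-1/2}$. Hence
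$$|\nabla v|\le G+ML\int_0^\infty\frac{e^{-Ms}}{\sqrt{\pi s}}\,ds=G+L\sqrt M.\qquad∎$$

## 3. The barrier and the a priori estimate

In this section $\varepsilon\in(0,1)$. For a bounded function $c\ge0$, consider
$$
\begin{cases}
u_t=\nabla\cdot\big(D(c)\nabla u-\chi u\nabla v\big)+u(a-bc),& u(0)=u_0,\\
v_t=\Delta v-cv,& v(0)=v_0 .
\end{cases} \tag{6}
$$
When $c=u$ this is (1).

**Proposition 4.** *Let $k\ge k_0$. If $(u,v)$ is a nonnegative solution of (6) with $c=\min\{u,8k\}$, then $u\le4k$.*

*Proof.* **The function $H$.** Write $\eta=\eta_k$ and $h(s)=s/(D(s)-1)$. For $s\ge k$ we have $D(s)-1\ge mk^{m-1}-1>0$. Since $D'\ge0$, we also have $h'(s)\le1/(D(s)-1)$ there. Let $H$ solve
$$H'=\chi h(H),\qquad H(0)=2k .$$
As long as $H\ge k$, we have $|(\log H)'|\le\eta$. Since $\eta L\le\frac12<\log2$, the solution exists on $[0,L]$, and there
$$k\le H\le4k,\qquad|H'|\le\eta H,\qquad H''=\chi^2h(H)h'(H)\le\eta^2H. \tag{7}$$

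**$U=H(v)$ is a supersolution.** Lemma 3 gives $0\le v\le L$ and $|\nabla v|\le G+L\sqrt{8k}$. So $U$ is well defined, and $U$ and $\nabla U$ are bounded. The ODE and the chain rule give
$$D(U)\nabla U-\chi U\nabla v=\nabla U,\qquad U_t-\Delta U=-H'(v)\,cv-H''(v)|\nabla v|^2 .$$
The second identity holds in distributions, as one sees by mollifying $v$. Therefore
$$U_t=\nabla\cdot\big(D(U)\nabla U-\chi U\nabla v\big)+U(a-bU)+r,\qquad U(0)=H(v_0),$$
where, by (7) and (2),
$$
\begin{aligned}
r&=U(bU-a)-H'(v)\,cv-H''(v)|\nabla v|^2\\
&\ge U\Big[bk-|a|-8k\eta L-\eta^2\big(G+L\sqrt{8k}\big)^2\Big]\ge0 .
\end{aligned} \tag{8}
$$

**Comparison.** The difference $z=u-U$ satisfies $z(0)\le u_0-k\le0$ and
$$z_t=\nabla\cdot\Big(D(c)\nabla z+\big(D(c)-D(U)\big)\nabla U-\chi z\nabla v\Big)+(a-bc)z-bU(c-U)-r .$$
Since $U\le8k$, we have $|c-U|\le|z|$. Since $\varepsilon>0$, the function $D$ is positive and Lipschitz on $[0,8k]$. So this equation has the form (5) with $A=D(c)$ and bounded $V$ and $q$. Lemma 2(i) gives $u\le U\le4k$. ∎

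The bounds on $1/A$ and $V$ may depend on $\varepsilon$, but they do not enter the conclusion.

**Proof of Theorem 1(b).** Let $S=\|u\|_{L^\infty(Q_T)}$ and $k=\max\{k_0,S/8\}$. Then $u=\min\{u,8k\}$, so Proposition 4 gives
$$S\le4k=\max\{4k_0,S/2\}.$$
Hence $S\le4k_0$. Lemma 3 with $M=4k_0$ gives the rest of (3).

For (4), let $\zeta$ be a standard cutoff equal to $1$ on $B_1(x_0)$ and supported in $B_2(x_0)$. Test the first equation with $\Phi(u)\zeta^2$. By (3), the functions $u$, $\Phi(u)$ and $u\nabla v$ are bounded independently of $\varepsilon$ and $T$. So Young's inequality gives
$$\frac d{dt}\int\frac{(u+\varepsilon)^{m+1}}{m+1}\,\zeta^2+\frac12\int|\nabla\Phi(u)|^2\zeta^2\le C .$$
Integration in time proves (4) for $p=m$. The case $p>m$ follows because $s\mapsto s^{(p+m)/(2m)}$ is $C^1$ on $[0,(4k_0+1)^m]$. ∎

## 4. Existence

We need a standard compactness lemma of Aubin–Lions–Dubinskiĭ type. We include its proof.

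**Lemma 5.** *Let $\theta\ge1$, and let $w_n\ge0$ satisfy $\partial_tw_n=\nabla\cdot F_n+g_n$ in $Q_T$. Suppose that $w_n^\theta$, $\nabla w_n^\theta$, $F_n$ and $g_n$ are bounded in $L^2_{\rm loc}$. Then a subsequence of $(w_n)$ converges in $L^2_{\rm loc}$ and almost everywhere.*

*Proof.* Fix $P=(0,T)\times B_R$. Since $|s-s'|^\theta\le|s^\theta-s'^\theta|$ for $s,s'\ge0$, we have for $|y|\le1$
$$\|w_n(\cdot,\cdot+y)-w_n\|_{L^{2\theta}(P)}^\theta\le\|w_n^\theta(\cdot,\cdot+y)-w_n^\theta\|_{L^2(P)}\le C|y| .$$
So the spatial mollification of $w_n$ at scale $\delta$ is within $C\delta^{1/\theta}$ of $w_n$ in $L^2(P)$. For fixed $\delta$, the equation shows that these mollifications are bounded in $H^1(P)$. By Rellich's theorem they are precompact in $L^2(P)$. Hence $(w_n)$ is totally bounded in $L^2(P)$, and a diagonal argument in $R$ finishes the proof. ∎

**Proof of Theorem 1(a).**

*Step 1: $\varepsilon>0$ and $T<\infty$.* Let $\mathcal K=\{c\in X:0\le c\le8k_0\}$, a closed convex subset of $X$. Given $c\in\mathcal K$, solve the two linear equations (6), first for $v$ and then for $u$. By Lemmas 2 and 3 the solution exists, is unique and is nonnegative. Uniformly in $c$, the functions $v,\nabla v$ are bounded in $L^\infty$, and $u,\nabla u$ are bounded in $X$. Define
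$$\mathcal S(c)=\min\{u,8k_0\}\in\mathcal K .$$

Let $(c_n)$ be a sequence in $\mathcal K$, with corresponding solutions $(u_n,v_n)$. By the bounds above and Lemma 5 with $\theta=1$, along a subsequence:

- $u_n\to u$ in $L^2_{\rm loc}$ and almost everywhere;
- $(u_n,\nabla u_n)\rightharpoonup(u,\nabla u)$ weakly in $X$;
- $(v_n,\nabla v_n)\rightharpoonup(v,\nabla v)$ weakly-$*$ in $L^\infty$.

By dominated convergence, $\mathcal S(c_n)\to\min\{u,8k_0\}$ in $X$. Thus $\mathcal S(\mathcal K)$ is precompact.

Suppose in addition that $c_n\to c$ in $X$. Each product in (6) then has one factor converging strongly in $L^2_{\rm loc}$ and the other converging weakly. So $(u,v)$ is the unique solution of (6) for $c$. Since this applies to every subsequence, $\mathcal S$ is continuous.

Schauder's theorem gives a fixed point $c=\min\{u,8k_0\}$. By Proposition 4, $u\le4k_0$, so $c=u$. Thus $(u,v)$ is a bounded weak solution of (1) on $Q_T$. By part (b) it satisfies (3) and (4).

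*Step 2: the limit.* Given $\varepsilon\in[0,1)$, choose $\varepsilon_n\in(0,1)$ with $\varepsilon_n\to\varepsilon$. Let $(u_n,v_n)$ be a solution from Step 1 with parameter $\varepsilon_n$ and $T=n$. By (3) and (4), Lemma 5 applies to $w_n=u_n+\varepsilon_n$ with $\theta=m$. Along a diagonal subsequence, on every $Q_T$:

- $u_n\to u$ boundedly and almost everywhere;
- $\nabla(u_n+\varepsilon_n)^m\rightharpoonup\nabla(u+\varepsilon)^m$ weakly in $L^2_{\rm loc}$;
- $(v_n,\nabla v_n)\rightharpoonup(v,\nabla v)$ weakly-$*$ in $L^\infty$.

Consequently $u_n\nabla v_n$, $u_nv_n$ and $u_n^2$ converge weakly in $L^2_{\rm loc}$ to $u\nabla v$, $uv$ and $u^2$. So $(u,v)$ is a global weak solution of (1). The bounds (3) and (4) pass to the limit by weak lower semicontinuity. ∎

This completes the proof of Theorem 1.

## 5. Complements

### 5.1 Classical solutions

The next statement recovers [1, Proposition 1.2]. All Hölder spaces are uniform in $x$. We write $\mathcal C^\gamma$ for the parabolic Hölder space on $[0,T]\times\mathbb R^N$, of order $\gamma$ in $x$ and $\gamma/2$ in $t$.

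**Proposition 6.** *Let $\varepsilon,\alpha\in(0,1)$, $u_0\in C^{1+\alpha}$ and $v_0\in C^{2+\alpha}$. Then the solution of Theorem 1(a) is classical. More precisely, $v\in\mathcal C^{2+\alpha}$, $u\in\mathcal C^{1+\alpha}$, and $u\in\mathcal C^{2+\alpha}$ on $t\ge\tau$ for each $\tau>0$. It is the only weak solution that is bounded on every $Q_T$.*

*Proof.* We use classical linear regularity theory [11, Chapters III–IV], [12, Chapters IV–VI]. Let $z$ be a bounded solution of $z_t=\nabla\cdot(A\nabla z+F)+g$, where $A>0$ and $A,1/A,F,g$ are bounded. Then:

- **(R1)** If $z_0$ is Hölder continuous, then $z\in\mathcal C^\beta$ for some $\beta\in(0,1)$.
- **(R2)** If $\beta\in(0,1)$, $A,F\in\mathcal C^\beta$ and $z_0\in C^{1+\beta}$, then $z\in\mathcal C^{1+\beta}$.
- **(R3)** If moreover $\nabla A,\nabla\cdot F,g\in\mathcal C^\beta$, then $z\in\mathcal C^{2+\beta}$ on $t\ge\tau>0$. This holds up to $t=0$ if $z_0\in C^{2+\beta}$.

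By (3) and (R1), $u,v\in\mathcal C^\beta$ for some $\beta\le\alpha$. Then (R3) gives $v\in\mathcal C^{2+\beta}$. Next (R2), with $A=D(u)$ and $F=-\chi u\nabla v$, gives $u\in\mathcal C^{1+\beta}\subset\mathcal C^\alpha$. Repeat these two steps with $\beta=\alpha$, and then apply (R3) to $u$. This proves the regularity. In particular $\nabla u$ is bounded.

Let $(\tilde u,\tilde v)$ be another bounded weak solution on $Q_T$. By Theorem 1(b), the differences $z=\tilde u-u$ and $y=\tilde v-v$ and their gradients lie in $X$. Since $\nabla u$ is bounded,
$$z_t=\nabla\cdot\big(D(\tilde u)\nabla z+O(|z|+|\nabla y|)\big)+O(|z|),\qquad y_t=\Delta y+O(|y|+|z|).$$
Test with $z\rho$ and $y\rho$, approximating $\rho$ as in Lemma 2. This gives
$$\frac d{dt}\int z^2\rho\le C_1\int(z^2+|\nabla y|^2)\rho,\qquad\frac d{dt}\int y^2\rho+\int|\nabla y|^2\rho\le C\int(y^2+z^2)\rho .$$
Gronwall's lemma for $\int(z^2+C_1y^2)\rho$ gives $z=y=0$. ∎

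A classical solution in the sense of [1] has $u$, $v$ and $\nabla v$ bounded by definition. The computation proving (4), started at time $\tau\downarrow0$, shows that it is a weak solution. So Proposition 6 includes uniqueness in that class.

### 5.2 The condition at infinity in the a priori estimate

The proof of [1, Theorem 1.1] uses that $v$ is bounded. It also absorbs uniformly local space-time integrals of arbitrarily high powers of $u$ (the quantities $Z_{p+2}$ there), which requires them to be finite. The same barrier handles all such solutions.

**Proposition 7.** *Let $\varepsilon\in(0,1)$ and $p=m(N+3)$. Let $(u,v)$ be a weak solution on $Q_T$ with $v$ bounded and*
$$\sup_{x_0}\int_0^T\!\!\int_{B_1(x_0)}u^p<\infty .$$
*Then $u$ is bounded. Hence (3) and (4) hold.*

*Proof.* Since $p>N+2$, the norms of the heat kernel and of its gradient in $L^{p/(p-1)}((0,T)\times I)$ are summable over the unit lattice cubes $I$. By Hölder's inequality, the function
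$$e^{t\Delta}v_0-\int_0^te^{(t-s)\Delta}(uv)(s)\,ds$$
is bounded and has bounded gradient. By uniqueness it equals $v$. So $v\le L$ and $K=\|\nabla v\|_\infty<\infty$.

Choose $k\ge k_0$ with $|a|+8k\eta_kL+\eta_k^2K^2\le bk$. Let $U=H(v)$ be as in Proposition 4, and put $z=u-U$ and $Y=\Phi(u)-\Phi(U)$. The computation (8), now with $c=u$, gives $r\ge-\eta_kLU(u-8k)_+\ge-Cz_+$. Hence
$$z_t=\nabla\cdot(\nabla Y-\chi z\nabla v)+g,\qquad z(0)\le0,$$
where $g\in L^2_{\rm loc}$ and $g\le Cz$ on $\{z>0\}$.

Let $\sigma=\min\{z_+,1\}$ and $J=\int_0^z\min\{s_+,1\}\,ds$. We use three facts.

- We have $\sigma^2\le z\sigma\le2J\le2u$.
- On $\{z>0\}$ we have $D(u)\ge1$ and $0\le Y\le D(u)z$.
- The gradient $\nabla\sigma$ vanishes almost everywhere outside $\{0<z<1\}$. On that set $u\le4k+1$, so $|Y|+|\nabla Y-D(u)\nabla z|\le C\sigma$.

Let $\zeta$ be a smooth cutoff between $B_R$ and $B_{2R}$, with $|\nabla\zeta|\le C/R$ and $|\Delta\zeta|\le C/R^2$. Put $\omega=\zeta^{2N}$. Test with $\sigma\omega$ and integrate the term $\sigma\nabla Y\cdot\nabla\omega$ by parts. The three facts and two applications of Young's inequality give
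$$
\begin{aligned}
\frac d{dt}\int J\omega
&\le\int-|\nabla\sigma|^2\omega+C\sigma|\nabla\sigma|\big(\omega+|\nabla\omega|\big)+CJ\big(\omega+|\nabla\omega|+D(u)|\Delta\omega|\big)\\
&\le C\int_{B_{2R}}J\big(\omega+R^{-2}\zeta^{2N-2}D(u)\big)\\
&\le C\int J\omega+CR^{-2N}\int_{B_{2R}}u\,D(u)^N,
\end{aligned}
$$
with $C$ independent of $R\ge1$. Since $1+N(m-1)\le p$, the time integral of the last term is $O(R^{-N})$. Apply Gronwall's lemma and let $R\to\infty$. This gives $J=0$, that is, $u\le U\le4k$. ∎

**Example: some condition at infinity is necessary.** Take $N=1$, $m=3$, $a=1$, $b=30$, $\varepsilon\in(0,1)$, $u_0=0$ and $v\equiv0$. Then (1) becomes
$$u_t=\big((u+\varepsilon)^3\big)_{xx}+u-30u^2. \tag{9}$$
The function $\bar u=x^2+3$ is a supersolution: for it the right side of (9) is at most $(36\varepsilon-71)(\bar u+\varepsilon)<0$.

Let $w=\sqrt{(x^4-t^{-2})_+}$. Where $w>0$ we have $x^2\ge w$ and $x^6\ge w^3+t^{-3}$, so
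$$w\big[(w^3)_{xx}-30w^2-w_t\big]=18x^2w^2+12x^6-30w^3-t^{-3}\ge0 .$$
Thus $w-\varepsilon$ is a subsolution of (9) where it is positive.

Take a smooth $\vartheta$ with $0\le\vartheta\le1$, $\vartheta=0$ near $0$ and $\vartheta=1$ on $[1,\infty)$. Solve the nondegenerate equation (9) on $(-R,R)$ with zero initial values and boundary values $R^2\vartheta(R^2t)$; see [11, Chapter V]. By comparison, the solution lies between $(w-\varepsilon)_+$ and $\bar u$. By local parabolic estimates, a subsequence converges as $R\to\infty$ to a classical solution on $[0,\infty)\times\mathbb R$ with zero initial data. It is at least $(w-\varepsilon)_+$, so it is unbounded at every positive time.
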